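\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\title[The optimal frequency range for KGMP vortices]{The optimal frequency range for vortex ground states of Klein-Gordon-Maxwell-Proca systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q60, 35J47, 35J50, 35B45}
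\keywords{Klein-Gordon-Maxwell-Proca system, vortex solutions, ground states, a priori bounds}

\begin{document}

\begin{abstract}
We study cylindrically symmetric vortices of least energy for Klein-Gordon-Maxwell-Proca systems in $\R^3$, with mass $m$, frequency $\omega$ and a nonlinearity of Ambrosetti-Rabinowitz exponent $\sigma\in(2,4)$. For every Proca mass, we prove that a ground state exists for all such nonlinearities that are periodic along the axis if and only if $\sigma^2\omega^2\le 8(\sigma-2)m^2$. For autonomous nonlinearities we obtain ground states in the whole range $0<|\omega|<m$, provided the Proca mass is zero, small, or at least $|\omega|$. In particular, the Klein-Gordon-Maxwell system with any power $2<p<6$ has both vortex and electrostatic solutions for every such frequency and every coupling constant.
\end{abstract}

\maketitle

\section{Introduction}

Abelian gauge theories describe a charged matter field together with the electromagnetic field that it generates. We consider a Klein-Gordon field $\psi$ of mass $m>0$, minimally coupled, with coupling constant $q\ne0$, to a gauge potential $(\phi,\A)$ of mass $\mu\in\R$. The case $\mu=0$ is Maxwell's theory and the case $\mu\neq0$ is Proca's. Let $(r,\theta,x_3)$ be cylindrical coordinates. For static potentials and $\psi=u(x)e^{i(\ell\theta-\omega t)}$, $\ell\in\Z$, the field equations become
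\begin{equation}\label{S}\tag{$\mathcal S_\mu$}
\begin{cases}
-\Delta u+[m^2-(\omega-q\phi)^2]u+|\ell\nabla\theta-q\A|^2u=f(x,u),\\
-\Delta\phi+\mu^2\phi=q(\omega-q\phi)u^2,\\
\nabla\times\nabla\times\A+\mu^2\A=q(\ell\nabla\theta-q\A)u^2,
\end{cases}
\qquad\text{in }\R^3,
\end{equation}
with $\operatorname{div}\A=0$. Solutions with $u\ne0$ are vortices if $\ell\ne0$, and are electrostatic if $\ell=0$. With $F(x,s)=\int_0^sf(x,t)\,dt$, their energy is
\begin{align*}
I(u,\phi,\A)={}&\frac12\int\Big(|\nabla u|^2+\big[m^2-(\omega-q\phi)^2+|\ell\nabla\theta-q\A|^2\big]u^2\Big)-\int F(x,u)\\
&+\frac12\int\big(|\nabla\times\A|^2+\mu^2|\A|^2-|\nabla\phi|^2-\mu^2\phi^2\big).
\end{align*}
A \emph{symmetric solution} is a critical point of $I$ in the space of cylindrically symmetric triples recalled in Section \ref{se:vs}. A \emph{symmetric ground state} has least energy among the symmetric solutions with $u\ne0$.

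The electrostatic Maxwell case $\ell=\mu=0$, with $f=|u|^{p-2}u$, has a long history. Benci and Fortunato \cite{BF02} found solutions for $4<p<6$ and $0<\omega^2<m^2$. D'Aprile and Mugnai \cite{DM} reached $2<p\le4$ under a restriction on the frequency. Azzollini, Pisani and Pomponio \cite{APP} removed the restriction for $p\ge3$, and weakened it to
\begin{equation}\label{APP}
\omega^2<(p-2)(4-p)m^2\qquad\text{for }2<p<3.
\end{equation}
Ground states are studied in \cite{AP,CT,W}. As far as we know, \eqref{APP} is the best available condition for an arbitrary coupling constant; see \cite{Az,JS} for small coupling and for the nonrelativistic regime.

Vortices were constructed for $\mu=0$ by Benci and Fortunato \cite{BF09,BF10}. The work closest to ours is that of d'Avenia, Mederski and Pomponio \cite{DMP}. To state their result and ours, let $0<\omega^2<m^2$ and assume:
\begin{itemize}
\item[(f1)] $f$ is a Carath\'eodory function of $(r,x_3,s)$, it is $T$-periodic in $x_3$ for some $T>0$, and $|f(x,s)|\le C(1+|s|^{p-1})$ with $2<p<6$;
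\item[(f2)] $f(x,s)=o(s)$ as $s\to0$, uniformly in $x$;
\item[(f3)] there is $\sigma>2$ such that $0<\sigma F(x,s)\le f(x,s)s$ for $s\ne0$.
\end{itemize}
A dilation reduces $T$ to $1$ and preserves the ratios $\omega/m$ and $\mu/m$. Theorem 1.1 of \cite{DMP} gives a symmetric ground state for every $\mu$, as a minimizer on a Nehari manifold, under two further assumptions. The first is
\begin{itemize}
\item[(f4)] $f(x,\cdot)\in C^1$ and $(\sigma-1)f(x,s)s\le\partial_sf(x,s)s^2$.
\end{itemize}
The second is that either $\sigma\ge4$ or
\begin{equation}\label{old}
\omega^2<\frac{8(\sigma-2)}{\sigma^2+(4-\sigma)^2}\,m^2 .
\end{equation}
Our first two results determine the optimal replacement for \eqref{old}.

\begin{Th}\label{Th1}
Assume \textup{(f1)--(f3)}, and let either $\sigma\ge4$ or
\begin{equation}\label{new}
\omega^2\le\frac{8(\sigma-2)}{\sigma^2}\,m^2 .
\end{equation}
Then \eqref{S} has a symmetric ground state for all $\mu\in\R$ and $\ell\in\Z$.
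\end{Th}

\begin{Th}\label{Th2}
Let $2<\sigma<4$ and suppose that \eqref{new} fails. For all $\mu\in\R$ and $\ell\in\Z$ there is $f$, odd in $s$ and satisfying \textup{(f1)--(f4)} with $p=\sigma$, such that the energies of the symmetric solutions of \eqref{S} are unbounded from below.
\end{Th}

Thus, beyond \eqref{new}, there may be neither a ground state nor a minimizer on the Nehari manifold. The solutions in Theorem \ref{Th2} are chains of charged rings, held in place by the periodicity of $f$. For nonlinearities that do not depend on $x_3$ we can reach all frequencies.

\begin{Th}\label{Th3}
Assume \textup{(f1)--(f3)}, with any $\sigma>2$, and let $0<\omega^2<m^2$ and $\ell\in\Z$. Then \eqref{S} has a symmetric ground state in each of the following cases:
\begin{itemize}
\item[(i)] $f$ does not depend on $x_3$ and $|\mu|\le\mu_0$, for a suitable $\mu_0=\mu_0(m,\omega,q,\ell,f)>0$;
\item[(ii)] $f$ does not depend on $x$ and $|\mu|\ge|\omega|$.
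\end{itemize}
\end{Th}

\begin{Rem}
For the Klein-Gordon-Maxwell system with $f=|u|^{p-2}u$, Theorem \ref{Th3} covers all $2<p<6$, $0<\omega^2<m^2$, $q\ne0$ and $\ell\in\Z$. With $\ell=0$ it removes \eqref{APP}. By Theorem \ref{Th2}, the independence of $x_3$ in \textup{(i)} cannot be dropped, even if $\mu=0$.
\end{Rem}

We minimize directly over the set of solutions. As in \cite{APP}, we show that this set is nonempty by the monotonicity method of Struwe and Jeanjean \cite{J}. Theorem \ref{Th1} then follows quickly: the constant in \eqref{new} already occurs in the lower bound of \cite[Lemma 3.4]{DMP}, while \eqref{old} serves there to make the Nehari manifold a natural constraint. For Theorem \ref{Th2} we design $f$ around a nondegenerate ring of negative energy, and glue copies of this ring by the classical method of \cite{Ac,An}. The main work is the a priori bound behind Theorem \ref{Th3}(i). A large solution of bounded energy has a charge comparable to its size. Since $\phi$ is bounded, it must then have long gaps along the axis. We find a gap across which the electric repulsion exceeds every attractive force, including the magnetic one, and this is impossible in equilibrium.

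Multiplying the unknowns by $q$, changing signs and rescaling $f$, we assume from now on that $q=1$, $\omega>0$, $\mu\ge0$ and $\ell\ge0$. We put $\kappa=m^2-\omega^2$. The letters $c,C$ stand for positive constants.

\section{Variational setting}\label{se:vs}

\subsection{Spaces and reduced functional}
Let $\Sigma=\{r=0\}$. Let $H_\mu$ be the completion of $C_0^\infty(\R^3)$ for the norm $\|\cdot\|_{H_\mu}^2=\|\nabla\cdot\|_2^2+\mu^2\|\cdot\|_2^2$, and let $(H_\mu)_\sharp$ consist of its elements depending only on $(r,x_3)$. Let $X$ be the space of $u(r,x_3)\in H^1(\R^3)$ with
\[
\|u\|^2=\int|\nabla u|^2+(\kappa+\ell^2r^{-2})u^2<\infty,
\]
and let $\mathcal A$ be the closure in $(H_\mu)^3$ of the fields $b\nabla\theta$ with $b(r,x_3)\in C_0^\infty(\R^3\setminus\Sigma)$. We consider $I$ on $\cH=X\times(H_\mu)_\sharp\times\mathcal A$. Smooth triples with compact support in $\R^3\setminus\Sigma$ are dense in $\cH$.

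We use the following facts from \cite[Section 2]{DMP}; for $\ell=0$ they hold with $\A_u=0$. Fields in $\mathcal A$ are divergence free, and critical points of $I$ on $\cH$ solve \eqref{S}. For $u\in X$ the problems
\[
E(u)=\min_{(H_\mu)_\sharp}\Big\{\|\phi\|_{H_\mu}^2+\int(\omega-\phi)^2u^2\Big\},\qquad
M(u)=\min_{\mathcal A}\Big\{\|\A\|_{H_\mu}^2+\int|\ell\nabla\theta-\A|^2u^2\Big\}
\]
have minimizers $\phi_u$ and $\A_u$. These are the unique solutions of the last two equations of \eqref{S}, and $0\le\phi_u\le\omega$. The functional $\J(u)=I(u,\phi_u,\A_u)$ is of class $C^1$, and its critical points correspond exactly to those of $I$.

We write
\[
w=\omega-\phi_u,\qquad \ba=\ell\nabla\theta-\A_u,\qquad V=m^2-w^2+|\ba|^2\ge\kappa+|\ba|^2 .
\]
Since $\|b\nabla\theta\|_{H_\mu}^2=\int(|\nabla b|^2+\mu^2b^2)r^{-2}$, truncating $b$ in the problem $M(u)$ shows that
\begin{equation}\label{flux}
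\ba=a\nabla\theta\quad\text{with }0\le a\le\ell .
\end{equation}
The second equation gives $E(u)=\omega\int wu^2$. Hence $\J=\Q-\int F(x,\cdot)$, where
\begin{equation}\label{Q}
\begin{split}
2\Q(u)&=\|\nabla u\|_2^2+m^2\|u\|_2^2-E(u)+M(u)\\
&=\int\big[|\nabla u|^2+(m^2-\omega w+|\ba|^2)u^2+|\nabla\A_u|^2+\mu^2|\A_u|^2\big].
\end{split}
\end{equation}
From $\|u\A_u\|_2\le C\|u\|_3\|\A_u\|_{H_\mu}$ and $\|\A_u\|_{H_\mu}^2=\int\ba\cdot\A_uu^2$ we get
\begin{equation}\label{coer}
\Q(u)\le C\|u\|^2,\qquad \|u\|^2\le C\Q(u)(1+\Q(u)),\qquad \|\A_u\|_{H_\mu}\le C\|\ba u\|_2\|u\|_3 .
\end{equation}
If $u_n\rightharpoonup u$ in $X$, then $\phi_{u_n}$ and $\A_{u_n}$ are bounded, and by uniqueness they converge weakly to $\phi_u$ and $\A_u$. In particular $\Q$ is weakly lower semicontinuous.

\subsection{The nonlinearity and the symmetry}
By (f1)--(f3), for every $\eps>0$,
\begin{equation}\label{growth}
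0\le\sigma F(x,s)\le f(x,s)s\le\eps s^2+C_\eps\min\{|s|^p,s^6\},
\end{equation}
and $F(x,ts)\ge t^\sigma F(x,s)$ for $t\ge1$. A \emph{cube} will be a set $z+[0,1)^3$ with $z\in\Z^3$. If $\Omega$ is a union of cubes $Q$, the Sobolev inequality gives Lions' estimate
\begin{equation}\label{lions}
\int_\Omega|u|^p\le C\sup_{Q\subset\Omega}\|u\|_{L^p(Q)}^{p-2}\,\|u\|_{H^1(\Omega)}^2 .
\end{equation}
If the centre of a cube is at distance $r_0$ from $\Sigma$, its rotations by the angles $\pi i/r_0$, $i=0,\dots,\lfloor r_0\rfloor$, are disjoint. We call them its \emph{rotated copies}.

\subsection{Properties of critical points}
For $\lambda\in[1/2,1]$ let $\J_\lambda=\Q-\lambda\int F(x,\cdot)$. Its critical points solve $-\Delta u+Vu=\lambda f(x,u)$. Set
\[
P(t)=(\sigma-2)m^2-\sigma\omega t+2t^2,\qquad G(x)=\frac{e^{-\mu|x|}}{4\pi|x|}.
\]

\begin{Lem}\label{le:crit}
The nontrivial critical points of the functionals $\J_\lambda$ satisfy $\|u\|_{H^1}\ge c$. A family of them which is bounded in $L^6$ is bounded in $X$. Moreover
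\begin{equation}\label{neh}
2\sigma\J_\lambda(u)\ge(\sigma-2)\int\big(|\nabla u|^2+|\ba|^2u^2\big)+\int P(w)u^2 .
\end{equation}
\end{Lem}

\begin{proof}
By $\J_\lambda'(u)[u]=0$ and \eqref{growth}, we have $\int|\nabla u|^2+Vu^2\le C\|u\|_6^6$. Together with \eqref{coer}, this proves the first two claims. For \eqref{neh}, compute $2\sigma\J_\lambda(u)-2\J_\lambda'(u)[u]$ from \eqref{Q} and use (f3).
\end{proof}

\begin{Lem}\label{le:reg}
If $\J_\lambda'(u)=0$, then $u$ is bounded. The charge $\rho=wu^2$ and the current $\bj=\ba u^2$ lie in $L^1\cap L^2$, and $\phi_u=G*\rho$, $\A_u=G*\bj$ are bounded, continuous and in $H^2_{\rm loc}$. Moreover $\partial_3u\in X$, and $\zeta\,x\cdot\nabla u\in X$ for every radial $\zeta\in C_0^\infty(\R^3)$.
\end{Lem}

\begin{proof}
Since $V\ge0$ and $p<6$, Moser iteration gives $u\in L^\infty$. The claims on $\rho,\bj,\phi_u,\A_u$ follow. The function $\psi=ue^{i\ell\theta}\in H^1$ satisfies
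\[
-(\nabla-i\A_u)^2\psi+(m^2-w^2)\psi=\lambda f(x,u)e^{i\ell\theta}
\]
outside $\Sigma$, and hence in $\R^3$, because $\Sigma$ has zero capacity. So $\Delta\psi\in L^2$ and $\psi\in H^2$. We conclude since $\partial_3\theta=x\cdot\nabla\theta=0$.
\end{proof}

\section{Minimizing on the set of solutions}\label{se:min}

Solutions may have negative energy, so we have to keep track of all the weak limits of a Palais-Smale sequence.

\begin{Lem}\label{le:prof}
Let $\lambda_n\to\lambda$, let $\{u_n\}$ be bounded in $X$ and let $\J_{\lambda_n}'(u_n)\to0$. Up to a subsequence, there are $k\ge0$, nontrivial critical points $u^1,\dots,u^k$ of $\J_\lambda$, and $z_n^i\in T\Z e_3$ with $|z_n^i-z_n^j|\to\infty$ for $i\ne j$, such that
\[
u_n(\cdot+z_n^i)\rightharpoonup u^i,\qquad\sum_{i=1}^k\J_\lambda(u^i)\le\liminf_n\J_{\lambda_n}(u_n).
\]
If $k=0$, then $u_n\to0$ in $X$.
\end{Lem}

\begin{proof}
By the weak continuity of $\phi_u$ and $\A_u$, weak limits of translates of $u_n$ are critical points of $\J_\lambda$. By Lemma \ref{le:crit}, the number of nonzero limits along mutually diverging translations is bounded. Choose a subsequence and a family of translations for which this number is maximal.

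Let $\Omega_{n,R}$ be the union of the cubes at distance more than $R$ from all the $z_n^i$. Then
\[
\lim_{R\to\infty}\limsup_n\sup_{Q\subset\Omega_{n,R}}\|u_n\|_{L^p(Q)}=0 .
\]
Indeed, cubes violating this would stay at bounded distance from $\Sigma$, in view of their rotated copies, and would produce one more nonzero limit. By \eqref{growth} and \eqref{lions} we obtain $\int F(x,u_n)\to\sum_i\int F(x,u^i)$. The integrand in \eqref{Q} is nonnegative, so lower semicontinuity on the disjoint balls $B_R(z_n^i)$ gives $\liminf_n\Q(u_n)\ge\sum_i\Q(u^i)$.

If $k=0$, then $\int f(x,u_n)u_n\to0$. Since $\J'_{\lambda_n}(u_n)[u_n]\to0$, \eqref{coer} gives $u_n\to0$.
\end{proof}

Let $\mathcal K$ be the set of nontrivial critical points of $\J$. We consider the following property:
\begin{itemize}
\item[(B)] for every $d\in\R$, the set $\{u:\J_\lambda'(u)=0,\ \J_\lambda(u)\le d\text{ for some }\lambda\in[1/2,1]\}$ is bounded in $L^6$.
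\end{itemize}

\begin{Prop}\label{pr:ex}
If \textup{(B)} holds, then $\mathcal K\ne\emptyset$, and Lemma \ref{le:prof} applies, with $k\ge1$, to every minimizing sequence of $\J$ on $\mathcal K$. If in addition $k=1$, or $\J\ge0$ on $\mathcal K$, then $u^1$ is a ground state.
\end{Prop}

\begin{proof}
We use \cite[Theorem 1.1]{J}. It concerns $C^1$ functionals $\mathsf A-\lambda\mathsf B$ on a Banach space, with $\mathsf A$ coercive, $\mathsf B\ge0$ and $\lambda$ in an interval of positive numbers. If, for two fixed endpoints, the mountain pass level $c_\lambda$ always exceeds the values at the endpoints, then for a.e.\ $\lambda$ there is a bounded Palais-Smale sequence at level $c_\lambda$.

By \eqref{coer} and \eqref{growth}, $\Q$ is coercive and $\J_\lambda(u)\ge c\|u\|^2$ near $0$. Moreover $\J_\lambda(tu)\le Ct^2\|u\|^2-\frac12t^\sigma\int F(x,u)$ for $t\ge1$. So the theorem applies, with $0<c_\lambda\le c_{1/2}$. For a.e.\ $\lambda$, Lemma \ref{le:prof} gives $k\ge1$ limits, and the one of lowest energy, $u_\lambda$, satisfies $\J_\lambda(u_\lambda)\le c_{1/2}$.

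Take such values $\lambda_n\to1$. By (B) and Lemma \ref{le:crit}, $\{u_{\lambda_n}\}$ is bounded and stays away from $0$. Hence $\mathcal K\ne\emptyset$ by Lemma \ref{le:prof}. A minimizing sequence in $\mathcal K$ is bounded and stays away from $0$ for the same reasons. Its limits satisfy $\sum_i\J(u^i)\le\inf_{\mathcal K}\J$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
The minimum of $P$ on $[0,\omega]$ is $(\sigma-2)\kappa$ if $\sigma\ge4$. If $\sigma<4$, it is
\[
P(\sigma\omega/4)=(\sigma-2)m^2-\sigma^2\omega^2/8 .
\]
So \eqref{neh} gives $2\sigma\J_\lambda(u)\ge(\sigma-2)\|\nabla u\|_2^2$ at critical points, and Proposition \ref{pr:ex} applies.
\end{proof}

\section{Solutions with negative energy}\label{se:neg}

In this section $2<\sigma<4$ and \eqref{new} fails. We use nonlinearities
\begin{equation}\label{form}
f(x,s)=\beta(x,|s|)|s|^{\sigma-2}s,
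\end{equation}
where $\beta\ge0$ is symmetric and $T$-periodic in $x$, nondecreasing and uniformly bounded in $C^2$ in its second variable, and independent of that variable outside a compact subset of $(0,\infty)$. If $\beta>0$, then (f1)--(f4) hold with $p=\sigma$.

For $U=(u,\phi,\A)\in\cH$ write $I(U)=\frac12\langle\cL U,U\rangle+\Psi(U)$, where $\cL(u,\phi,\A)=(u,-\phi,\A)$ and
\[
\Psi(U)=\int\Big(\omega\phi-\frac{\phi^2}2-\ell\nabla\theta\cdot\A+\frac{|\A|^2}2\Big)u^2-\int F(x,u).
\]
The first integral is a sum of bounded cubic and quartic forms on $\cH$. In view of \eqref{form}, $\Psi$ is of class $C^2$, and $\Psi,\Psi',\Psi''$ are uniformly continuous on bounded sets. By Rellich's theorem, $\Psi''(U)$ is compact when $U$ is smooth and compactly supported in $\R^3\setminus\Sigma$. By density it is compact for all $U$. We call a critical point \emph{nondegenerate} if $I''(U)$ is invertible.

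\begin{Lem}\label{le:glue}
If $U$ and $\tilde U$ are nondegenerate critical points of $I$, there are nondegenerate critical points with energy arbitrarily close to $I(U)+I(\tilde U)$.
\end{Lem}

\begin{proof}
Let $\tau_j$ be the translation by $jTe_3$ and let $U_j=U+\tau_j\tilde U$. The maps $\Psi,\Psi',\Psi''$ are additive on triples with disjoint supports. By density and uniform continuity,
\[
\Psi^{(i)}(U_j)-\Psi^{(i)}(U)-\Psi^{(i)}(\tau_j\tilde U)\to0\quad\text{in norm, for }i=0,1,2.
\]
Thus $I(U_j)\to I(U)+I(\tilde U)$ and $I'(U_j)\to0$.

Suppose that $I''(U_j)W_j\to0$ along a subsequence, with $\|W_j\|_\cH=1$. The weak limits of $W_j$ and $\tau_j^{-1}W_j$ lie in the kernels of $I''(U)$ and $I''(\tilde U)$, so they vanish. By compactness $\cL W_j\to0$, which is absurd. Hence, for large $j$, the self-adjoint operators $I''(U_j)$ have uniformly bounded inverses. Then $W\mapsto W-I''(U_j)^{-1}I'(U_j+W)$ is a contraction of a small fixed ball. Its fixed point tends to $0$ and gives the required critical point.
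\end{proof}

We first construct one ring for a problem with a prescribed source. Let $I_0$ be the functional $I$ with $F=0$.

\begin{Lem}\label{le:ring}
There are a symmetric open set $\Theta\Subset\R^3\setminus\Sigma$, a number $g>0$ and a solution $u\in X$ of $-\Delta u+Vu=g1_\Theta$ with the following properties. The function $u$ is positive and continuous outside $\Sigma$ and vanishes at infinity, the operator $I_0''(u,\phi_u,\A_u)$ is invertible, and
\begin{equation}\label{negative}
\Q(u)<\frac g\sigma\int_\Theta u .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Theta=\{|r-L^2|<L,\ |x_3|<L\}$, $h=G*1_\Theta$ and $\bar h=\sup h$. As $L\to\infty$,
\begin{equation}\label{flat}
\bar h\ge c,\qquad\int_\Theta(1-h/\bar h)=o(|\Theta|).
\end{equation}
Indeed, if $\mu>0$, then $h\le\mu^{-2}$, and $h=\mu^{-2}-o(1)$ at the points of $\Theta$ whose distance from $\partial\Theta$ exceeds $\sqrt L$. If $\mu=0$, a coaxial circle in $\Theta$ with unit line density generates, at a point of $\overline\Theta$ at distance $\varrho$ from it, the potential $(\frac1{2\pi}+O(L^{-1}))(\log(L^2/\varrho)+O(1))$. Integrating over the cross section gives $h=\frac2\pi L^2(\log L+O(1))$ uniformly on $\overline\Theta$, where $h$ attains its maximum. This proves \eqref{flat}. Schur's test for the kernel $G(x-y)$ on $\Theta\times\Theta$ also gives
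\begin{equation}\label{schur}
\int_\Theta\phi^2\le\bar h\,\|\phi\|_{H_\mu}^2\qquad\text{for all }\phi\in H_\mu .
\end{equation}

Put
\[
w_*=\frac{\sigma\omega}4,\quad\phi_*=\omega-w_*,\quad V_*=m^2-w_*^2,\quad s_*=\Big(\frac{\phi_*}{w_*\bar h}\Big)^{1/2},\quad g=V_*s_* .
\]
The functional $\Phi(u)=\Q(u)-g\int_\Theta u$ is coercive and weakly lower semicontinuous. A minimizer $u$ solves $-\Delta u+Vu=g1_\Theta$. Since $\kappa\le V\le m^2+\ell^2r^{-2}$, it is continuous and positive outside $\Sigma$, and
\begin{equation}\label{tail}
u\le g(-\Delta+\kappa)^{-1}1_\Theta\le Cs_*e^{-c\dist(x,\Theta)},
\end{equation}
with constants independent of $L$.

Let $\zeta=(1-\dist(\cdot,\Theta))_+$. Then $M(s_*\zeta)=o(s_*^2|\Theta|)$ and, by \eqref{schur},
\[
E(s_*\zeta)\ge|\Theta|\min_t\big[t^2/\bar h+(\omega-t)^2s_*^2\big]=s_*^2|\Theta|(\phi_*w_*+w_*^2).
\]
Therefore
\[
2\Phi(u)\le2\Phi(s_*\zeta)\le-s_*^2|\Theta|(V_*+\phi_*w_*+o(1)).
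\]
For a lower bound, we test $E(u)$ with $\phi_*h/\bar h$, whose squared norm is at most $\phi_*w_*s_*^2|\Theta|$. Using \eqref{flat} and \eqref{tail}, we get
\[
2\Phi(u)\ge V_*\int_\Theta(u-s_*)^2-s_*^2|\Theta|(V_*+\phi_*w_*+o(1)).
\]
The two bounds imply $\int_\Theta u=s_*|\Theta|(1+o(1))$. Hence
\[
2\sigma\Q(u)-2g\int_\Theta u\le s_*^2|\Theta|\big[(\sigma-2)V_*-\sigma\phi_*w_*+o(1)\big]=s_*^2|\Theta|\big[P(w_*)+o(1)\big].
\]
Since $P(w_*)<0$, \eqref{negative} holds for large $L$.

Finally, $I_0''(u,\phi_u,\A_u)$ is a compact perturbation of $\cL$, so it suffices to show that it is injective. Pairing an element $(v,\psi,\B)$ of its kernel with $(v,-\psi,\B)$, we find
\[
\int\big(|\nabla v|^2+Vv^2+u^2\psi^2+u^2|\B|^2\big)+\|\psi\|_{H_\mu}^2+\|\B\|_{H_\mu}^2=4\int uv\,\ba\cdot\B .
\]
Where $\kappa r^2\ge8\ell^2$, \eqref{flux} gives $4|uv\,\ba\cdot\B|\le u^2|\B|^2+\frac\kappa2v^2$. Elsewhere $8r^2u^2\le1$ for large $L$, by \eqref{tail}. Since $|\B|\le r|\nabla\B|$ for $\B\in\mathcal A$, there we have
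\[
4|uv\,\ba\cdot\B|\le|\ba|^2v^2+4u^2|\B|^2\le|\ba|^2v^2+\tfrac12|\nabla\B|^2 .
\]
It follows that $(v,\psi,\B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Take $\Theta,g,u$ from Lemma \ref{le:ring} and let $U=(u,\phi_u,\A_u)$. Let $b$ be smooth and nondecreasing on $[0,\infty)$, zero near $0$, constant near infinity, and such that $b(1)=1$. Define
\[
f_0(x,s)=g\,u(x)^{1-\sigma}\,b\big(|s|/u(x)\big)|s|^{\sigma-2}s\quad\text{for }x\in\Theta,
\]
and $f_0=0$ elsewhere. On $\Theta$ we have
\[
f_0(x,u)=g,\qquad\partial_sf_0(x,u)=(\sigma-1+b'(1))\frac gu,\qquad F_0(x,u)=gu\int_0^1b(t)t^{\sigma-1}dt .
\]
So $U$ is a critical point for $f_0$, with Hessian $I_0''(U)-(\sigma-1+b'(1))\mathcal B$, where $\mathcal B$ is compact and independent of $b$. This operator is invertible unless $b'(1)$ belongs to a discrete set. Fix $b'(1)>0$ outside this set. Then choose $b$ so close to $1$ in $L^1(0,1)$ that $U$ has negative energy, which is possible by \eqref{negative}.

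Let $f_1(x,s)=\sum_{j\in\Z}f_0(x+jTe_3,s)$. For large $T$ the terms with $j\ne0$ vanish in a neighbourhood of $|s|\le u(x)$, since $u$ vanishes at infinity. So $U$ is a nondegenerate critical point of negative energy for $f_1$ as well. By the implicit function theorem, there is such a critical point for $f=f_1+\eps|s|^{\sigma-2}s$ if $\eps>0$ is small. This $f$ has the form \eqref{form} with $\beta>0$. Applying Lemma \ref{le:glue} repeatedly, we obtain critical points whose energies tend to $-\infty$.
\end{proof}

\section{The whole range of frequencies}\label{se:all}

\subsection{Large Proca mass}

\begin{proof}[Proof of Theorem \ref{Th3}\textup{(ii)}]
Let $\J_\lambda'(u)=0$, $\phi=\phi_u$ and $\A=\A_u$. By Lemma \ref{le:reg} we may test the three equations with cutoffs of $x\cdot\nabla u$, $x\cdot\nabla\phi$ and $\A+(x\cdot\nabla)\A$. The resulting Pohozaev identity says that the energy of $(u(\cdot/t),\phi(\cdot/t),t^{-1}\A(\cdot/t))$ is stationary at $t=1$. Each term of this energy is proportional to $t^{-1}$, $t$ or $t^3$. Eliminating the terms in $t^3$ gives
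\[
3\J_\lambda(u)=\|\nabla u\|_2^2+\|\ba u\|_2^2+2\|\nabla\A\|_2^2+\mu^2\|\A\|_2^2-\|\nabla\phi\|_2^2 .
\]
Testing the second equation with $-\Delta\phi$, we get
\[
\mu^2\|\nabla\phi\|_2^2\le-\int\nabla(wu^2)\cdot\nabla w=\|w\nabla u\|_2^2-\|\nabla(wu)\|_2^2 .
\]
Since $\mu^2-w^2\ge\omega^2-w^2\ge\phi^2$, it follows that
\[
3\mu^2\J_\lambda(u)\ge\|\phi\nabla u\|_2^2+\|\nabla(wu)\|_2^2 .
\]
Now $\nabla(\phi^2u)=(\phi+2w)\phi\nabla u-2\phi\nabla(wu)$ and $\omega^2|u|\le2\phi^2|u|+2\omega w|u|$. Hence $\|u\|_6^2\le C\J_\lambda(u)$, and Proposition \ref{pr:ex} applies.
\end{proof}

\subsection{Distribution of the charge}
From now on $f$ does not depend on $x_3$, we take $T=1$, and $\mu\le1$. Let $u$ be a nontrivial critical point of $\J_\lambda$. Constants without subscripts depend only on $m,\omega,\ell,f$; in particular they do not depend on $u,\lambda,\mu$. Put
\[
d\nu=\big(|\nabla u|^2+Vu^2+\lambda f(x,u)u\big)dx,\qquad N=\nu(\R^3)=2\int\big(|\nabla u|^2+Vu^2\big).
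\]
For $k\in\Z$, and for an interval $J$ of integers, let
\[
S_k=\{k\le x_3<k+1\},\quad\nu_k=\nu(S_k),\quad\nu[J]=\sum_{k\in J}\nu_k,\quad\Pi(j)=\sum_k\frac{e^{-\mu|k-j|}}{1+|k-j|}\,\nu_k .
\]
By the H\"older and Sobolev inequalities,
\begin{equation}\label{slab}
\sup_{\xi\in\R^3}\int_{S_k}\frac{u^2(x)}{|x-\xi|}\,dx\le C\nu_k,\qquad G*u^2\le C\,\Pi(k)\ \text{ on }S_k .
\end{equation}
By \eqref{neh}, $2\sigma\J_\lambda(u)\ge\frac{\sigma-2}2N-\sigma\omega\int\rho$. So, with $\delta=(\sigma-2)/(4\sigma\omega)$,
\begin{equation}\label{alt}
\text{either}\quad\J_\lambda(u)\ge\frac{\sigma-2}{8\sigma}N\quad\text{or}\quad\int\rho\ge\delta N .
\end{equation}
Our goal is to bound $N$ in the second case. Note that $G*\rho\le\omega$ implies $\int_Q\rho\le C$ for every cube $Q$.

\begin{Lem}\label{le:Y}
There are constants $\tau,R,\mu_1>0$ with the following properties for $\mu\le\mu_1$. Every cube $Q$ with $\int_Q\rho\ge\tau$ lies in $\{r\le R\}$. The set $Y$ of those $k$ for which $S_k$ contains such a cube satisfies
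\begin{equation}\label{sparse}
\sum_{k\in Y}\frac{e^{-\mu|k-j|}}{1+|k-j|}\le C\qquad\text{for all }j\in\Z .
\end{equation}
If $\int\rho\ge\delta N$, then $\#Y\ge cN$.
\end{Lem}

\begin{proof}
Choose $s_0>0$ with $|f(x,s)|\le\frac\kappa2|s|$ for $|s|\le s_0$. Testing the equation with $v=\max\{-\eps,\min\{u,\eps\}\}$ gives
\[
\frac\kappa2\int uv\le\eps\lambda\int_{|u|>s_0}|f(x,u)|\le\frac{\eps N}{s_0}.
\]
Dividing by $\eps$ and letting $\eps\to0$, we get $\|u\|_1\le CN$. By interpolation and Young's inequality,
\[
\sum_Q\Big(\int_Q\rho\Big)^{5/7}\le C\sum_Q\|u\|_{L^1(Q)}^{4/7}\|u\|_{L^6(Q)}^{6/7}\le C\big(\|u\|_1+\|u\|_{H^1}^2\big)\le CN .
\]
So the cubes with charge less than $\tau$ have total charge at most $C\tau^{2/7}N$. Fix $\tau$ so that this is at most $\delta N/2$. If $\int\rho\ge\delta N$, at least $cN$ cubes then have charge at least $\tau$.

Suppose that a cube with charge at least $\tau$ has its centre at distance at least $R-1$ from $\Sigma$, and let $\mu\le1/R$. Its rotated copies generate at this centre a potential at least $c\tau\log R$. For large $R$ this contradicts $\phi_u\le\omega$. Fix such an $R$ and put $\mu_1=1/R$. Each $S_k$ contains at most $CR^2$ of these cubes, which gives the bound on $\#Y$. Finally, \eqref{sparse} follows from $\phi_u(je_3)\le\omega$.
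\end{proof}

Fix a small $\eta\in(0,\sqrt{\tau/\omega})$, and let $Z$ be the set of $k$ such that $S_k$ contains a cube $Q_k$ with $\|u\|_{L^p(Q_k)}>\eta$. Then $Y\subset Z$. By \eqref{growth} and \eqref{lions}, we can choose $\eta$ so that
\begin{equation}\label{inactive}
\int_{S_k}f(x,u)u\le\frac14\int_{S_k}\big(|\nabla u|^2+Vu^2\big)\qquad\text{for }k\notin Z .
\end{equation}

\begin{Lem}\label{le:Z}
There are constants $\alpha,\beta>0$ such that
\begin{gather}
\nu_k\ge c,\qquad Q_k\subset\{r\le C\nu_k\},\qquad\int_{Q_k}u^2\ge c\nu_k^{-\beta}\qquad\text{for }k\in Z,\label{active}\\
\nu_k\le C\sum_{j\in Z}e^{-\alpha|j-k|}\nu_j\qquad\text{for all }k\in\Z.\label{decay}
\end{gather}
In particular $Z$ is finite and nonempty.
\end{Lem}

\begin{proof}
By the Sobolev inequality, each rotated copy of $Q_k$ has $\nu$-measure at least $c$. This gives the first two claims in \eqref{active}. The third follows by interpolating $L^p$ between $L^2$ and $L^6$.

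For \eqref{decay} we use an Agmon weight. Let $\alpha=\min\{\sqrt\kappa/2,\log2\}$ and $\xi=e^{-\alpha|x_3-k|}$, and test the equation with $\xi u$. Set $\mathcal E=\int\xi(|\nabla u|^2+Vu^2)$. The term containing $\nabla\xi$ is at most $\mathcal E/4$. By \eqref{inactive}, the slabs $S_j$ with $j\notin Z$ contribute at most $\mathcal E/2$ to $\lambda\int\xi f(x,u)u$. Thus $\mathcal E\le C\sum_{j\in Z}e^{-\alpha|j-k|}\nu_j$. This proves \eqref{decay} for $k\notin Z$, and for $k\in Z$ it is trivial.
\end{proof}

The next estimate limits the screening of the charge. For $B=\emptyset$ it is the familiar consequence of Jensen's inequality in the Feynman-Kac formula.

\begin{Lem}\label{le:screen}
For every measurable $B\subset\R^3$,
\[
w+G*(\rho1_B)\ge\omega\exp\big(-G*(u^21_{B^c})\big).
\]
\end{Lem}

\begin{proof}
The left side is $h=\omega-G*(\rho1_{B^c})\ge w$. Put $\varphi=G*(u^21_{B^c})$ and $\mathcal D=-\Delta+\mu^2+u^21_{B^c}$. Then
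\[
\mathcal Dh=\mu^2\omega+(h-w)u^21_{B^c}\ge\mu^2\omega,\qquad
\mathcal D(\omega e^{-\varphi})=\omega e^{-\varphi}\big[\mu^2(1+\varphi)-|\nabla\varphi|^2\big]\le\mu^2\omega .
\]
Both functions tend to $\omega$ at infinity, and the maximum principle applies.
\end{proof}

\subsection{The balance of forces across a gap}
Assume that $\mu\le\min\{\mu_1,\alpha/10\}$. Let $k_-<k_+$ be consecutive elements of $Z$, with $D=k_+-k_-\ge8$. Put $z_*=(k_-+k_+)/2$, $s(x)=|x_3-z_*|$ and
\[
K(x,y)=|\partial_3G(x-y)|=|x_3-y_3|\,\gamma(|x-y|),\qquad\gamma(d)=\frac{(1+\mu d)e^{-\mu d}}{4\pi d^3}.
\]
The electric repulsion across the gap is
\[
\cF=\int_{x_3\ge z_*+1}\int_{y_3\le z_*-1}K(x,y)\rho(x)\rho(y)\,dy\,dx .
\]

\begin{Lem}\label{le:force}
Suppose that, for some $\Lambda\ge1$ and all intervals $J=[k_+,k_++i]$ and $J=[k_--i,k_-]$ with $i\ge0$,
\begin{equation}\label{dom}
\nu[J]\le\Lambda\sum_{k\in J}\rho_k,\qquad\text{where }\rho_k=\int_{S_k\cap\{r\le\Lambda\}}\rho .
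\end{equation}
Then there is $L=L(\Lambda)$ such that $D\le L$. If moreover $\mu L\le1$, and $\nu_k\le\Gamma|k-z_*|$ on $Z$ for some $\Gamma\ge1$, then
\begin{equation}\label{force}
\cF\le C\cM+C\Gamma^2e^{-\alpha D/5},\qquad\cM=\int_{H^+}\int_{H^-}K(x,y)\frac{u^2(x)u^2(y)}{s(x)s(y)}\,dy\,dx,
\end{equation}
where $H^\pm=\{D/4\le\pm(x_3-z_*)\le L\}$.
\end{Lem}

\begin{proof}
Since each cube has bounded charge, \eqref{dom} gives
\begin{equation}\label{linear}
\nu_{k_++i}+\nu_{k_--i}\le C_\Lambda(1+i)\qquad\text{for }i\ge0 .
\end{equation}
So the bound $\nu_k\le\Gamma|k-z_*|$ on $Z$ always holds with $\Gamma=C_\Lambda$. For any admissible $\Gamma$, \eqref{decay} gives
\begin{equation}\label{middle}
\nu_k\le C\Gamma(1+|k-z_*|)\ \text{ for all }k,\qquad\nu(\{s\le D/4\})\le C\Gamma e^{-\alpha D/5}.
\end{equation}

\emph{Step 1: the identity.} Let $\chi(x_3)$ be smooth, equal to $0$ below $z_*-1$ and to $1$ above $z_*+1$, with $0\le\chi'\le1$. By Lemma \ref{le:reg} we can test the equation with $\chi\partial_3u$. Since $f$ does not depend on $x_3$, we obtain
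\[
\int\chi'\Big[(\partial_3u)^2-\frac{|\nabla u|^2+Vu^2}2+\lambda F(x,u)\Big]=\frac12\int\chi u^2\partial_3V=\int\chi\big(\rho\,\partial_3\phi_u-\bj\cdot\partial_3\A_u\big).
\]
Insert $\phi_u=G*\rho$ and $\A_u=G*\bj$, symmetrize in $x$ and $y$, and use $F\ge0$. This gives
\begin{equation}\label{balance}
\iint|\chi(x_3)-\chi(y_3)|\,K(x,y)\big[\rho(x)\rho(y)-\bj(x)\cdot\bj(y)\big]\le\nu(\{s\le1\}).
\end{equation}
The electric part of the left side is at least $2\cF$.

\emph{Step 2: the magnetic part.} Only pairs with $\chi(x_3)\ne\chi(y_3)$ matter. Those with $|x_3-y_3|\le1$ lie in $\{s\le2\}$, and their kernel is at most $C/|x-y|$. By the Hardy-Littlewood-Sobolev inequality they contribute at most
\[
C\|\bj\|_{L^{6/5}(\{s\le2\})}^2\le C\nu(\{s\le2\})^2 .
\]
For the other pairs, let $\vartheta=\theta(x)-\theta(y)$ and $d=|x-y|$. By \eqref{flux},
\[
\bj(x)\cdot\bj(y)=\frac{a(x)a(y)}{r(x)r(y)}\,u^2(x)u^2(y)\cos\vartheta .
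\]
An integration by parts in $\vartheta$ gives
\[
\frac1{r(x)r(y)}\int_0^{2\pi}\gamma(d)\cos\vartheta\,d\vartheta=\int_0^{2\pi}\frac{|\gamma'(d)|}d\sin^2\vartheta\,d\vartheta\le\int_0^{2\pi}\gamma(d)\Big(\frac3{d^2}+\frac\mu d\Big)d\vartheta .
\]
So we may replace $\bj(x)\cdot\bj(y)$ by $\ell^2(3d^{-2}+\mu d^{-1})u^2(x)u^2(y)$. For these pairs $1+s(y)\le3|x_3-y_3|$, and hence
\[
K(x,y)(3d^{-2}+\mu d^{-1})\le C|x_3-y_3|^{-4}\le C(1+s(y))^{-4}.
\]
By \eqref{middle}, the pairs with $s(x)<D/4$ therefore contribute at most $C\Gamma^2e^{-\alpha D/5}$. The same holds for those with $s(y)<D/4$. With $\mathcal O=\{x_3\ge z_*+D/4,\ y_3\le z_*-D/4\}$, we deduce from \eqref{balance} that
\begin{equation}\label{step2}
\cF\le C\iint_{\mathcal O}K(x,y)\Big(\frac1{d^2}+\frac\mu d\Big)u^2(x)u^2(y)+C\Gamma^2e^{-\alpha D/5}.
\end{equation}

\emph{Step 3: distant pairs.} We claim that
\begin{equation}\label{step3}
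\iint_{\mathcal O}K(x,y)u^2(x)u^2(y)\le C_\Lambda\cF,\qquad\cF\ge c_\Lambda D^{-2}e^{-\mu D}.
\end{equation}
The function $\psi(t)=t\gamma(t)$ is decreasing, and $K\le C\psi(i-j)$ on $\mathcal O\cap(S_i\times S_j)$. So the integral is at most $C\sum\psi(i-j)\nu_i\nu_j$, summed over the pairs for which this set is nonempty. If such a pair has $i<k_+$, then $k_+-i\le i-j$. By \eqref{active}, \eqref{decay} and \eqref{linear}, we then have
\[
\nu_i\le C_\Lambda e^{-\alpha(k_+-i)}\nu_{k_+},\qquad\psi(i-j)\le Ce^{\mu(k_+-i)}\psi(k_+-j).
\]
Since $\mu\le\alpha/10$, these terms are controlled by the terms with $i=k_+$. The indices $j>k_-$ are treated in the same way. Summation by parts in each index, using \eqref{dom}, now gives
\[
\iint_{\mathcal O}Ku^2(x)u^2(y)\le C_\Lambda\sum_{i\ge k_+,\,j\le k_-}\psi(i-j)\nu_i\nu_j\le C_\Lambda\sum_{i\ge k_+,\,j\le k_-}\psi(i-j)\rho_i\rho_j\le C_\Lambda\cF .
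\]
In the last step we used that $K\ge c_\Lambda\psi(i-j)$ on the part of $S_i\times S_j$ where $r(x),r(y)\le\Lambda$. The term $(i,j)=(k_+,k_-)$ of the first sum gives the lower bound in \eqref{step3}.

Since $d\ge D/2$ on $\mathcal O$, \eqref{step2} and \eqref{step3} imply $\cF\le C_\Lambda D^{-1}\cF+C_\Lambda e^{-\alpha D/5}$. Together with the lower bound on $\cF$, this bounds $D$ in terms of $\Lambda$. Choose $L(\Lambda)$ larger than this bound. The pairs with $\max\{s(x),s(y)\}>L$ contribute at most $C_\Lambda L^{-1}\cF$ to \eqref{step2}, and we enlarge $L$ so that this is at most $\cF/2$. For the remaining pairs, $\mu L\le1$ gives $d^{-2}+\mu d^{-1}\le2/(s(x)s(y))$. This proves \eqref{force}.
\end{proof}

\subsection{The a priori bound}

\begin{Prop}\label{pr:bound}
There are $\mu_0,N_0>0$ such that $\mu\le\mu_0$ and $\int\rho\ge\delta N$ imply $N\le N_0$.
\end{Prop}

\begin{proof}
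Let $n$ be a large integer and put $\eps=1/\log n$. We assume that $N$ is large and $\mu$ is small, both in terms of $n$, and in particular that $\mu n\le1$. We shall deduce that $\log n\le C$. Since constants without subscripts do not depend on $n$, this is a contradiction for a suitable fixed $n$.

\emph{Step 1: a base point.} Call $k\in Y$ \emph{good} if
\begin{equation}\label{good}
\nu[J]\le\Lambda_0\,\#(Y\cap J)\quad\text{for every interval }J\ni k .
\end{equation}
The other points of $Y$ can be covered by intervals violating \eqref{good}, with overlap at most two. So there are at most $2N/\Lambda_0$ of them. By Lemma \ref{le:Y} we can fix $\Lambda_0\le C$ so that at least $cN$ points are good. After a translation, the smallest good point is $0$. If $N$ is large, $Y$ contains a point larger than $2n$.

Summation by parts, \eqref{good} and \eqref{sparse} give $\Pi(0)\le C$. If $J$ has $n$ elements, summing \eqref{sparse} over $j\in J$ gives $\#(Y\cap J)\log n\le Cn$. Hence
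\begin{equation}\label{thin}
\nu[J]\le C\eps\,\#J\qquad\text{whenever }0\in J\text{ and }\#J\ge n .
\end{equation}

\emph{Step 2: the choice of the gap.} For $t\in[n,2n]$, the terms of $\Pi(t)$ with $|k|>4n$ have sum at most $C\Pi(0)$. By \eqref{thin},
\[
\sum_{t=n}^{2n}\Pi(t)\le Cn+C\,\nu\big[[-4n,4n]\big]\log n\le Cn .
\]
We apply Chebyshev's inequality to this sum, and the weak type $(1,1)$ maximal inequality to the sequence $\nu_k1_{|k|\le4n}$. We obtain an integer $t\in[n,2n]$ such that
\begin{equation}\label{t}
\Pi(t)\le C,\qquad\sum_{|k-t|\le h}\nu_k\le C\eps(1+h)\quad\text{for all }h\ge0 .
\end{equation}
Here the range $h>2n$ is covered directly by \eqref{thin}. By \eqref{active}, $\dist(t,Z)\ge c/\eps$ for large $n$. Thus $t$ lies between consecutive elements $k_-,k_+$ of $Z$, with $0\le k_-<2n$. Since $|t-z_*|\le D/2$, we have
\begin{equation}\label{gap}
D\ge c/\eps\ge8,\qquad\nu(\{s\le h\})\le C\eps h\quad\text{for }h\ge D/8 .
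\end{equation}
In particular we can take $\Gamma\le C$ in Lemma \ref{le:force}.

Let us check \eqref{dom}. Since $Y\subset Z$, the interval $[0,k_+]$ contains at most $2n+1$ points of $Y$. If $J$ contains $k_-$ or $k_+$, then \eqref{good}, applied to $J\cup[0,k_+]$, gives
\begin{equation}\label{almost}
\nu[J]\le\Lambda_0\big(2n+1+\#(Y\cap J)\big).
\end{equation}
By \eqref{sparse} it follows that $\nu_{k_\pm}\le\Pi(k_\pm)\le C_n$. Lemma \ref{le:screen} with $B=\emptyset$ and \eqref{slab} give $w\ge c_n$ on $S_{k_\pm}$. By \eqref{active}, the cubes $Q_{k_\pm}$ therefore lie in $\{r\le C_n\}$ and have charge at least $c_n$. Together with \eqref{almost} and Lemma \ref{le:Y}, this proves \eqref{dom} with $\Lambda=\Lambda(n)$. Let $L=L(\Lambda(n))$ and assume that $\mu L\le1$. Then \eqref{force} holds.

\emph{Step 3: the repulsion dominates.} For $x\in H^\pm$, let $B_x$ be the ball with centre $x$ and radius $s(x)/2$. If $y\in S_k\setminus B_x$, then $|k-t|\le1+|x-y|+3s(x)$. Hence $1+|k-t|\le9|x-y|$ and $\mu|k-t|\le\mu|x-y|+4$. So $G*(u^21_{B_x^c})(x)\le C\Pi(t)\le C$, and Lemma \ref{le:screen} gives
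\begin{equation}\label{local}
c\le w(x)+\int_{B_x}\frac{\rho(\xi)}{|x-\xi|}\,d\xi\qquad\text{for }x\in H^\pm .
\end{equation}

Let $x\in H^+$, $\xi\in B_x$ and $y_3\le z_*$. Then $\xi_3\ge z_*+D/8$, $\xi_3-y_3\ge\frac12(x_3-y_3)$ and $|\xi-y|\le\frac32|x-y|$. Since also $\mu|x-\xi|\le1$, we have $K(x,y)\le CK(\xi,y)$. For fixed $\xi$, the condition $\xi\in B_x$ forces $\frac23s(\xi)\le s(x)\le2s(\xi)$. Thus \eqref{slab} and \eqref{gap} give
\[
\int_{\{x\in H^+:\ \xi\in B_x\}}\frac{u^2(x)}{s(x)|x-\xi|}\,dx\le\frac{C}{s(\xi)}\,\nu\big(\{s\le2s(\xi)+1\}\big)\le C\eps .
\]
Moreover $1/s\le4/D\le C\eps$ on $H^+$. Multiplying \eqref{local} by $K(x,y)u^2(x)/s(x)$ and integrating, we obtain
\[
\int_{H^+}K(x,y)\frac{u^2(x)}{s(x)}\,dx\le C\eps\int_{\xi_3\ge z_*+1}K(\xi,y)\rho(\xi)\,d\xi\qquad\text{whenever }y_3\le z_* .
\]
The mirror inequality holds for $H^-$. Using one after the other gives $\cM\le C\eps^2\cF$. For large $n$, \eqref{force} then yields
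\[
\cM\le\cF\le Ce^{-\alpha D/5}.
\]

On the other hand, $\nu_{k_\pm}\le CD$ by \eqref{gap}. By \eqref{active}, the cubes $Q_{k_\pm}\subset H^\pm$ lie in $\{r\le CD\}$ and satisfy $\int_{Q_{k_\pm}}u^2\ge cD^{-\beta}$. Since $\mu D\le1$, we have $K\ge cD^{-2}$ on $Q_{k_+}\times Q_{k_-}$. Hence $\cM\ge cD^{-4-2\beta}$. The two bounds on $\cM$ force $D\le C$, and so $\log n\le C$ by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}\textup{(i)}]
Let $\mu\le\mu_0$, where we may assume $\mu_0\le\min\{\mu_1,\alpha/10\}$. Property (B) follows from \eqref{alt} and Proposition \ref{pr:bound}. By Proposition \ref{pr:ex}, it remains to show that $k=1$ for a minimizing sequence $\{u_n\}\subset\mathcal K$.

Along this sequence $N$ is bounded. By \eqref{slab} and Lemma \ref{le:screen}, $w$ has a uniform positive lower bound. Let $Z_n$ be the set $Z$ associated with $u_n$. By \eqref{active}, $\#Z_n$ is bounded, and \eqref{dom} holds for all gaps of $Z_n$ with one value of $\Lambda$. Lemma \ref{le:force} then bounds the gaps, so the diameter of $Z_n$ is bounded.

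By Lemma \ref{le:Z}, each limit $u^i$ has a cube on which its $L^p$ norm exceeds $\eta$. By local compactness, the third coordinate of $z_n^i$ stays at bounded distance from $Z_n$. Hence $k=1$.
\end{proof}

\begin{Rem}
Two questions remain open when $2<\sigma<4$ and \eqref{new} fails. We do not know whether ground states exist for autonomous $f$ if $\mu_0<|\mu|<|\omega|$. For periodic $f$, where they need not exist, we do not know whether there is always some nontrivial solution. In both situations the proof of Proposition \ref{pr:ex} gives a nontrivial symmetric solution with $\lambda f$ in place of $f$, for almost every $\lambda>0$.
\end{Rem}

\end{document}
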